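\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\mathbf a}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Optimal density for linear forms]{Optimal density in the inverse problem for representation functions of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=a_1x_1+\cdots+a_hx_h$ be a linear form with relatively prime integer coefficients. For a set $\A$ of integers, let $r_{\A,L}(n)$ count the solutions of $L(x_1,\dots,x_h)=n$ in $\A^h$. Hegarty asked how dense $\A$ can be when $r_{\A,L}$ is prescribed, and in particular when it is identically $1$.

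We determine the optimal exponent whenever the coefficients can be ordered so that their successive greatest common divisors decrease strictly. For these forms there is a set with $r_{\A,L}\equiv1$ and $\A(x)=x^{1/h+o(1)}$, and a wide class of other representation functions can be realized by sets at least as dense. For every binary form other than $\pm x_1\pm x_2$ we obtain the exact order $\sqrt x$. For every form whose coefficients have distinct subset sums we show that the optimal exponent is that of a finite extremal problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $h\ge2$ and let
\[
L(x_1,\dots,x_h)=a_1x_1+\cdots+a_hx_h
\]
be a linear form. We always assume that the coefficients are nonzero integers with $\gcd(a_1,\dots,a_h)=1$, and we write $\ba=(a_1,\dots,a_h)$ and $C=|a_1|+\cdots+|a_h|$. The \emph{representation function} of a set $\A\subset\Z$ with respect to $L$ is
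\[
r_{\A,L}(n)=\#\{\mathbf x\in\A^h: L(\mathbf x)=n\}.
\]
We call $\A$ an \emph{$L$-Sidon set} if $r_{\A,L}\le1$, and a \emph{unique representation basis} if $r_{\A,L}(n)=1$ for all $n\in\Z$. The form is \emph{dissociated} if the $2^h$ subset sums of its coefficients are distinct. Only such forms have $L$-Sidon sets with more than one element.\footnote{For other forms one counts representations up to a natural equivalence, which for $x_1+\cdots+x_h$ is permutation of the summands \cite{Heg}. For dissociated forms this equivalence is equality.}

Nathanson \cite{NathBin} studied which functions are representation functions of binary forms. Hegarty \cite{Heg} treated general forms. He proved that, if no nonempty set of coefficients has sum zero, then every $f:\Z\to\N_0\cup\{\infty\}$ whose zero set has density zero is a representation function. His sets are very sparse, and in \cite[\S5]{Heg} he posed the problem of finding the maximal density of a set with a given representation function, with $f\equiv1$ as the most natural case.

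Let $\A(x)=\#\{a\in\A:|a|\le x\}$. If $r_{\A,L}\le g$, then $\A(x)^h\le g(2Cx+1)$, so
\begin{equation}\label{upper}
\A(x)\ll x^{1/h}.
\end{equation}
The greedy algorithm gives $L$-Sidon sets with $\A(x)\gg x^{1/(2h-1)}$ for every dissociated form \cite{NathSid}. The order in \eqref{upper} is attained for some special forms by the digit sets of Moser \cite{Moser} and de Bruijn \cite{dB}. For example, the sums of distinct powers of $4$ are a unique representation basis for $x_1-2x_2$. Digit constructions of finite $L$-Sidon sets were given by Ruzsa \cite{RuzsaEq} and Ko\'sciuszko \cite{Kos}.

\smallskip

In this paper we show that the exponent $1/h$ is attained for a large class of forms. We call $L$ \emph{descending} if its coefficients can be ordered so that
\begin{equation}\label{desc}
|a_1|>\gcd(a_1,a_2)>\gcd(a_1,a_2,a_3)>\cdots>\gcd(a_1,\dots,a_h)=1 .
\end{equation}
Equivalently, $\gcd(a_1,\dots,a_{j-1})\nmid a_j$ for $2\le j\le h$. In particular, a descending form is dissociated. Examples are $6x_1+10x_2+15x_3$ and all forms $\sum_i\pm b^{e_i}x_i$ with $b\ge2$ and $e_1>\cdots>e_h=0$.

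A few forms need extra care when an integer is to be represented more than once. We call $L$ \emph{exceptional} if $a_i+\sum_{l\in I}a_l=0$ for some $I\subset\{1,\dots,h\}$ and some $i\in I$. Forms with positive coefficients are not exceptional, and up to sign and order the only exceptional binary form is $x_1-2x_2$. A function $f:\Z\to\N_0\cup\{\infty\}$ is \emph{admissible} if it has finitely many zeros and, in case $L$ is exceptional, equals $1$ outside a finite set. Thus $f\equiv1$ is always admissible. We can now state the main result.

\begin{Th}\label{main}
Let $L$ be a descending form in $h$ variables and let $f$ be admissible. There is a set $\A$ of integers with
\[
r_{\A,L}(n)=f(n)\quad\text{for all }n\in\Z
\]
and
\[
\A(x)\gg x^{1/h}\exp\bigl(-c(\log x)^{2/3}\bigr),
\]
where $c$ depends only on $L$.
\end{Th}

By \eqref{upper}, the exponent is best possible for every bounded $f$.

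Suppose that $h=3$, that $|a_1|>|a_2|$, and that $a_1$ and $a_2$ have a common factor. Then \eqref{desc} holds, and we obtain the following corollary.

\begin{Cor}
Let $L$ be a ternary form whose coefficients have distinct absolute values and are not pairwise coprime. Then $L$ has a unique representation basis with $\A(x)=x^{1/3+o(1)}$.
\end{Cor}

For binary forms we can remove the loss altogether.

\begin{Th}\label{binary}
Let $L=a_1x_1+a_2x_2$ with $|a_1|\ne|a_2|$, and let $f$ be admissible. There is a set $\A$ of integers with $r_{\A,L}=f$ and
\[
\A(x)\gg\sqrt x .
\]
\end{Th}

The forms $\pm x_1\pm x_2$ must be excluded, even if representations are counted up to equivalence. Their unique representation bases are Sidon sets, so a theorem of Erd\H os gives $\liminf\A(x)/\sqrt x=0$ (see \cite{Stohr} and \cite{CN}).

\smallskip

For an arbitrary dissociated form we reduce the problem to a finite one. Let $F_L(N)$ be the largest size of an $L$-Sidon subset of $\{0,\dots,N-1\}$.

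\begin{Th}\label{transfer}
Let $L$ be dissociated. Then the limit
\[
\sigma(L)=\lim_{N\to\infty}\frac{\log F_L(N)}{\log N}
\]
exists, and for every admissible $f$ there is a set $\A$ with $r_{\A,L}=f$ and $\A(x)\ge x^{\sigma(L)-o(1)}$. Every unique representation basis for $L$ satisfies $\A(x)\le x^{\sigma(L)+o(1)}$.
\end{Th}

Ruzsa's genus conjecture \cite{RuzsaEq}, applied to the equation $L(\mathbf x)=L(\mathbf y)$, predicts that $\sigma(L)=1/h$ for every dissociated form. We do not know how to prove this for forms such as $3x_1+5x_2+7x_3$. Nor do our results apply to $x_1+\cdots+x_h$. For that form Cilleruelo and Nathanson \cite{CN} reduced the problem to the construction of dense infinite $B_h$ sequences, where the exponents in \cite{RuzsaInf} and \cite{Cill} are well below $1/h$.

\smallskip

The main step in the proof of Theorem~\ref{main} is the construction, in \S2, of finite $L$-Sidon sets of size $N^{1/h-o(1)}$. We write one word $h$ times, in suitable prime bases and at $h$ very different speeds. Multiplication by the coefficients then shifts the copies by different amounts, and in one of the copies a single summand is exposed. The principle of separating superposed messages by unequal shifts is known in coding theory as zigzag decoding \cite{GK,SG}. Here it has to work with carries, with several primes, and with one encoding for all the summands.

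In \S3 we join these finite sets and add a sparse sequence that corrects the representation function. The device of leaving empty digits in a dense set to make room for such a sequence is due to Cilleruelo and Nathanson \cite{CN}, and adding one representation at a time is the method of \cite{NathBin} and \cite{Heg}. Theorem~\ref{binary} is proved in \S4.

\section{The Zigzag Transformation}

In this section $L$ satisfies \eqref{desc}. Let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$. For $2\le j\le h$ we choose a prime $p_j$ such that
\begin{equation}\label{primes}
v_{p_j}(a_j)<v_{p_j}(a_i)\qquad\text{for all }i<j,
\end{equation}
and we put $p_1=2$. Let $V=\max_j v_{p_j}(a_j)$ and
\[
\lambda_j=(V+2)^{j-1}\qquad(1\le j\le h).
\]

Let $m$ be a positive multiple of $\lambda_h$. A \emph{word} is a sequence $\xi=(\xi_0,\dots,\xi_{m-1})$ of integers in $[0,2^m)$. Let $\ell_j$ be the least integer with $p_j^{\ell_j}\ge2^m$, and write each integer $y\in[0,2^m)$ in base $p_j$ as
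\[
y=\sum_{k=0}^{\ell_j-1}d_{j,k}(y)\,p_j^k .
\]
The \emph{Zigzag Transformation} sends $\xi$ to the vector with coordinates
\begin{equation}\label{phi}
\Phi_{j,\rho,k}(\xi)=\sum_{\tau=0}^{m/\lambda_j-1}d_{j,k}(\xi_{\rho+\tau\lambda_j})\,p_j^{\tau},
\end{equation}
where $1\le j\le h$, $0\le\rho<\lambda_j$ and $0\le k<\ell_j$. In a coordinate with first index $j$, a shift by one digit corresponds to a shift by $\lambda_j$ letters of the word.

\begin{prop}\label{zigzag}
Let $\xi^1,\dots,\xi^h,\eta^1,\dots,\eta^h$ be words such that
\[
\sum_{i=1}^h a_i\Phi_{j,\rho,k}(\xi^i)=\sum_{i=1}^h a_i\Phi_{j,\rho,k}(\eta^i)
\]
for all $j,\rho,k$. Then $\xi^i=\eta^i$ for every $i$.
\end{prop}

\begin{proof}
Let $t_i$ be the first position at which $\xi^i$ and $\eta^i$ differ, with $t_i=\infty$ if the words are equal. Suppose that some $t_i$ is finite, and choose $j$ so that $t_j-\lambda_j$ is minimal. Then
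\begin{equation}\label{ti}
t_i\ge t_j+\lambda_i-\lambda_j\qquad\text{for all }i.
\end{equation}
Write $t_j=\rho+\tau\lambda_j$ with $0\le\rho<\lambda_j$, and choose $k$ with $d_{j,k}(\xi^j_{t_j})\ne d_{j,k}(\eta^j_{t_j})$. Put $p=p_j$ and
\[
\delta_i=\Phi_{j,\rho,k}(\xi^i)-\Phi_{j,\rho,k}(\eta^i).
\]
By \eqref{phi} we have $v_p(\delta_j)=\tau$, so $v_p(a_j\delta_j)=v_p(a_j)+\tau$.

If $i<j$, then \eqref{ti} gives $t_i>t_j-\lambda_j$. Hence $\xi^i$ and $\eta^i$ agree at the positions $\rho+\tau'\lambda_j$ with $\tau'<\tau$, and $v_p(\delta_i)\ge\tau$. By \eqref{primes},
\[
v_p(a_i\delta_i)>v_p(a_j)+\tau .
\]

If $i>j$, then \eqref{ti} gives $t_i\ge t_j+(V+1)\lambda_j$. Hence $\xi^i$ and $\eta^i$ agree at the positions $\rho+\tau'\lambda_j$ with $\tau'\le\tau+V$, and
\[
v_p(a_i\delta_i)\ge\tau+V+1>v_p(a_j)+\tau .
\]

The sum $\sum_i a_i\delta_i$ thus has a unique term of least valuation. It is therefore nonzero, contrary to the hypothesis.
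\end{proof}

To pass from vectors to integers we use a mixed radix.

\begin{lemma}\label{radix}
For $1\le\nu\le K$ let $N_\nu$ and $q_\nu\ge CN_\nu$ be positive integers. For an integer vector $y$ with $0\le y_\nu<N_\nu$ put
\[
\phi(y)=\sum_{\nu=1}^K y_\nu\,q_1\cdots q_{\nu-1}.
\]
Then $\phi$ is injective and $0\le\phi(y)<q_1\cdots q_K$. If $\sum_i a_i\phi(y^i)=\sum_i a_i\phi(z^i)$, then $\sum_i a_iy^i_\nu=\sum_i a_iz^i_\nu$ for every $\nu$.
\end{lemma}

\begin{proof}
The first assertion holds because $y_\nu<q_\nu$. For the second, put $e_\nu=\sum_i a_i(y^i_\nu-z^i_\nu)$. Then $|e_\nu|<q_\nu$ and $\sum_\nu e_\nu q_1\cdots q_{\nu-1}=0$. If $\nu$ were the least index with $e_\nu\ne0$, then $q_\nu$ would divide $e_\nu$, which is impossible.
\end{proof}

\begin{prop}\label{finite}
For every positive multiple $m$ of $\lambda_h$ there are an integer $N$ and an $L$-Sidon set $S\subset[0,N)$ such that $0\in S$,
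\[
|S|=2^{m^2}\qquad\text{and}\qquad 2^{hm^2}\le N\le2^{hm^2+c_1m},
\]
where $c_1$ depends only on $L$.
\end{prop}

\begin{proof}
The coordinate $\Phi_{j,\rho,k}$ lies in $[0,p_j^{m/\lambda_j})$. We give it the radix $Cp_j^{m/\lambda_j}$, and let $S$ be the set of the integers $\phi(\Phi(\xi))$. By Lemma~\ref{radix} and Proposition~\ref{zigzag}, distinct $h$-tuples of words give distinct values of $L$. So $S$ is an $L$-Sidon set with $2^{m^2}$ elements. It contains $0$ and lies in $[0,N)$, where
\[
N=\prod_{j=1}^h\bigl(C^{\lambda_j}p_j^m\bigr)^{\ell_j}.
\]
Since $2^m\le p_j^{\ell_j}<p_j2^m$ and $\ell_j\le m$, the bounds for $N$ hold with $c_1=\sum_j(\log_2p_j+\lambda_j\log_2C)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{transfer}}

From now on $L$ is dissociated and $f$ is admissible. In particular, $s=a_1+\cdots+a_h$ is nonzero. We define the finite set
\[
Z=\begin{cases}
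\{n:f(n)=0\}&\text{if $L$ is not exceptional,}\\
\{n:f(n)\ne1\}&\text{if $L$ is exceptional.}
\end{cases}
\]

\subsection{Free tuples and an auxiliary set}

Let $T_1,\dots,T_h$ be indeterminates. A \emph{pattern} over a set $\A$ is an $h$-tuple $X$ whose entries are elements of $\A$ or indeterminates. It is \emph{constant} if no indeterminate occurs in it. We write $T$ for the pattern $(T_1,\dots,T_h)$. For $u\in\Z^h$, let $X(u)$ be the tuple obtained by substituting $u_l$ for each $T_l$. The function $u\mapsto L(X(u))$ is affine, with linear part $u\mapsto c(X)\cdot u$, where
\[
c(X)_l=\sum_{i:\,X_i=T_l}a_i .
\]

\begin{defn}
A tuple $u\in\Z^h$ is \emph{free} over $\A$ if the following hold for all patterns $X,Y$ over $\A$.
\begin{itemize}
\item[(F1)] If $c(X)-c(Y)\notin\Z\ba$, then $L(X(u))\ne L(Y(u))$.
\item[(F2)] If $c(X)\notin\Z\ba$, then $L(X(u))\notin Z$.
\end{itemize}
An $L$-Sidon set $\B$ is \emph{extendable} if $r_{\B,L}$ vanishes on $Z$ and, for every finite $\U\subset\Z$ and every integer $n$, some $u$ with $L(u)=n$ is free over $\B\cup\U$.
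\end{defn}

For each $k\ge1$ let $S_k\subset[0,N_k)$ be an $L$-Sidon set containing $0$. Put
\[
M_0=1,\qquad M_k=\prod_{i=1}^k8CN_i,
\]
and let $\B_0$ be the set of all finite sums $\sum_{k\ge1}b_kM_{k-1}$ with $b_k\in S_k$. By Lemma~\ref{radix}, $\B_0$ is an $L$-Sidon set and
\begin{equation}\label{count}
\B_0(M_k)\ge|S_1|\cdots|S_k| .
\end{equation}
The extra factor $8$ in each radix provides the room that we need.

\begin{prop}\label{room}
Some translate of $\B_0$ is extendable.
\end{prop}

\begin{proof}
Let $\E$ be the set of all sums $\sum_\nu c_\nu\beta_\nu$ with $\beta_\nu\in\B_0$, $c_\nu\in\Z$ and $\sum_\nu|c_\nu|\le2C$. Each element of $\E$ can be written as $\sum_ke_kM_{k-1}$ with $|e_k|<2CN_k$. So $\E$ meets at most $\prod_{i\le k}4CN_i=2^{-k}M_k$ residue classes modulo $M_k$, and has density zero. Consequently, for any integers $\gamma\ne0$ and $\kappa$,
\begin{equation}\label{zero}
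\{t\in\Z:\gamma t+\kappa\in\E\}\quad\text{has density zero.}
\end{equation}
In particular, there is an integer $y$ such that $z-sy\notin\E$ for all $z\in Z$. Then $\B=\B_0+y$ is an $L$-Sidon set whose representation function vanishes on $Z$.

Let $\U$ and $n$ be given. Since the coefficients are relatively prime, there is $u^*\in\Z^h$ with $L(u^*)=n$, and an integer vector outside $\Z\ba$ is not proportional to $\ba$. A rational vector space is not a finite union of proper subspaces. Hence there is $w\in\Z^h$ with $\ba\cdot w=0$ and $c\cdot w\ne0$ for all $c\in\Z^h\setminus\Z\ba$ with $\sum_l|c_l|\le2C$.

Put $u=u^*+tw$, so that $L(u)=n$. The entries of $X$ and $Y$ that lie in $\B$ contribute to $L(X(u))-L(Y(u))$ an element of $\E$ plus one of finitely many multiples of $y$. The other constant entries contribute one of finitely many integers. The same is true for $L(X(u))$ alone. Since $\E=-\E$, a failure of (F1) or (F2) implies that $\gamma t+\kappa\in\E$ for one of finitely many pairs $(\gamma,\kappa)$ with $\gamma\ne0$. By \eqref{zero}, $u$ is free for some $t$.
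\end{proof}

\subsection{The recursive construction}

Freeness does not exclude the coincidences that hold on the whole hyperplane $L(u)=n$. The next lemma describes them.

\begin{lemma}\label{forest}
Let $X,Y$ be patterns over $\A$ with $c(X)-c(Y)=\mu\ba$ for a positive integer $\mu$. Suppose that $L(X(u))=L(Y(u))$ and $L(u)=n$. Then one of the following holds:
\begin{itemize}
\item[(a)] $X=T$ and $Y$ is constant;
\item[(b)] $L$ is exceptional, and $n=L(w)$ for some $w\in\A^h$ with a repeated entry.
\end{itemize}
\end{lemma}

\begin{proof}
We form a multigraph, possibly with loops. Its vertices are $T_1,\dots,T_h$, together with one separate \emph{constant vertex} for each constant entry of $X$ and each constant entry of $Y$. It has $h$ edges, and the $i$th edge joins $X_i$ to $Y_i$. For $I\subset\{1,\dots,h\}$, summing the coordinates of $c(X)-c(Y)$ over $I$ gives
\begin{equation}\label{cut}
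\mu\sum_{l\in I}a_l=\sum_i\pm a_i .
\end{equation}
Here $i$ runs over the edges with exactly one end in $\{T_l:l\in I\}$, and the sign is $+$ if that end is $X_i$ and $-$ otherwise.

No nonempty subset sum of the coefficients is zero, so \eqref{cut} shows that every component contains a constant vertex. If there are $e$ constant vertices, then the graph has $h+e$ vertices, $h$ edges and at most $e$ components. It is therefore a forest with exactly $e$ trees, each containing exactly one constant vertex. We take that vertex as the root.

Let $I_l$ consist of $l$ and the indices of the descendants of $T_l$, and let $i(l)$ be the edge from $T_l$ to its parent. The map $l\mapsto i(l)$ is a permutation, and \eqref{cut} gives
\[
\mu\sum_{\nu\in I_l}a_\nu=\pm a_{i(l)} .
\]
Thus $\mu$ divides every coefficient, and $\mu=1$.

Suppose first that $I_l=\{l\}$ for all $l$. Then $a_l=\pm a_{i(l)}$. Since $L$ is dissociated, $i(l)=l$ and the sign is $+$. So $X_l=T_l$, and $Y_l$ is a root. This is (a).

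Suppose now that $|I_l|\ge2$ for some $l$. Since $L$ is dissociated, the sign must be $-$ and $i(l)$ must belong to $I_l$. Hence $L$ is exceptional. Let $w_\nu\in\A$ be the value of the root of the tree containing $T_\nu$. Then $w=(w_1,\dots,w_h)$ has a repeated entry, and $X(w)=Y(w)$. The function
\[
\mathbf x\mapsto L(X(\mathbf x))-L(Y(\mathbf x))-L(\mathbf x)
\]
is constant. Comparing its values at $u$ and $w$, we get $L(w)=n$. This is (b).
\end{proof}

We call a set $\A$ \emph{good} if
\begin{itemize}
\item[(G1)] $r_{\A,L}(n)\le f(n)$ for all $n$;
\item[(G2)] no element of $\A$ occurs in two distinct representations of the same integer;
\item[(G3)] every representation of an element of $Z$ has $h$ distinct entries.
\end{itemize}
An extendable set is good, because $f\ge1$ outside $Z$.

\begin{lemma}\label{step}
Let $\A$ be good and suppose that $r_{\A,L}(n)<f(n)$. Let $u$ be free over $\A$, with $L(u)=n$. Then $\A'=\A\cup\{u_1,\dots,u_h\}$ is good, and $r_{\A',L}(n)=r_{\A,L}(n)+1$.
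\end{lemma}

\begin{proof}
Take $X=(T_l,\dots,T_l)$. If $Y=(z,\dots,z)$ with $z\in\A$, then $c(X)-c(Y)$ is nonzero and has a zero coordinate. If $Y=(T_\nu,\dots,T_\nu)$ with $\nu\ne l$, then it is nonzero and has coordinate sum zero. In neither case does it lie in $\Z\ba$. By (F1), the $u_l$ are distinct and lie outside $\A$. So every tuple in $(\A')^h$ is $X(u)$ for exactly one pattern $X$ over $\A$.

Let $X\ne Y$ be patterns, not both constant, with $L(X(u))=L(Y(u))$. We claim that one of them is $T$ and the other is constant. By (F1), after exchanging $X$ and $Y$ if necessary, $c(X)-c(Y)=\mu\ba$ with $\mu\ge0$.
\begin{itemize}
\item Suppose that $\mu=0$. Since $L$ is dissociated, each $T_l$ occupies the same positions in $X$ as in $Y$. So the patterns differ in a constant entry, and both contain an indeterminate. Substitute one element $z\in\A$ for all the indeterminates. This gives two distinct representations of the same integer, both containing $z$, contrary to (G2).
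\item Suppose that $\mu\ge1$, and apply Lemma~\ref{forest}. In case (b) we have $1\le r_{\A,L}(n)<f(n)$ and $L$ is exceptional, so $n\in Z$. The representation $w$ then contradicts (G3). Hence (a) holds.
\end{itemize}
This proves the claim.

Now let $X\ne T$ be a nonconstant pattern. Then $c(X)\ne0$. If $c(X)$ were in $\Z\ba$, every indeterminate would occur in $X$, and $c(X)$ would be a permutation of $\ba$. Comparing coordinate sums would give $c(X)=\ba$, and hence $X=T$, as the coefficients are distinct. So (F2) applies, and $L(X(u))\notin Z$.

We conclude that the new tuples are of two kinds. The tuple $u$ represents $n$, and its entries are distinct and outside $\A$. Every other new tuple is the only representation in $(\A')^h$ of an integer outside $Z$. Both assertions follow.
\end{proof}

\begin{prop}\label{complete}
Every extendable set $\B$ is contained in a set $\A$ with $r_{\A,L}=f$.
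\end{prop}

\begin{proof}
Let $n_1,n_2,\dots$ be a sequence in which each integer occurs infinitely often, and put $\A_0=\B$. If $r_{\A_{k-1},L}(n_k)<f(n_k)$, we choose $u$ free over $\A_{k-1}$ with $L(u)=n_k$ and put $\A_k=\A_{k-1}\cup\{u_1,\dots,u_h\}$. This is possible because $\A_{k-1}\setminus\B$ is finite. Otherwise we put $\A_k=\A_{k-1}$.

By Lemma~\ref{step}, every $\A_k$ is good. So $\A=\bigcup_k\A_k$ satisfies
\[
r_{\A,L}(n)=\lim_{k\to\infty}r_{\A_k,L}(n)\le f(n).
\]
If the inequality were strict, the limit would be finite. But $n$ would then gain a representation at each of the infinitely many steps with $n_k=n$, a contradiction.
\end{proof}

\subsection{The density of $\A$}

For any choice of the sets $S_k$, Propositions \ref{room} and \ref{complete} give a set $\A$ with $r_{\A,L}=f$ and
\[
\A(x)\ge\B_0(x-|y|)
\]
for a fixed integer $y$. It remains to choose the $S_k$ and to estimate $\B_0(x)$.

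\begin{proof}[Proof of Theorem \ref{main}]
Let $S_k$ and $N_k$ be given by Proposition~\ref{finite} with $m=k\lambda_h$, and put $\Sigma_k=\sum_{i\le k}(i\lambda_h)^2$. Then
\[
h\Sigma_k\le\log_2M_k\le\log_2M_{k+1}\le h\Sigma_k+O(k^2).
\]
If $M_k\le x<M_{k+1}$, then $k\ll(\log x)^{1/3}$, and \eqref{count} gives
\[
\B_0(x)\ge2^{\Sigma_k}\ge x^{1/h}\,2^{-O(k^2)}\ge x^{1/h}\exp\bigl(-c(\log x)^{2/3}\bigr).
\]
All the constants depend only on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Lemma~\ref{radix} shows that $F_L((CN)^k)\ge F_L(N)^k$. Since $F_L$ is nondecreasing,
\[
\liminf_{M\to\infty}\frac{\log F_L(M)}{\log M}\ge\frac{\log F_L(N)}{\log(CN)}
\]
for every $N$. Taking the upper limit as $N\to\infty$, we see that $\sigma(L)$ exists.

Let $N_k=2^k$, and let $S_k$ be a largest $L$-Sidon subset of $[0,N_k)$, translated so that its least element is $0$. Then $\log_2M_k\sim k^2/2$ and
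\[
\log_2\bigl(|S_1|\cdots|S_k|\bigr)=(\sigma(L)+o(1))\,k^2/2 .
\]
By \eqref{count}, $\B_0(x)\ge x^{\sigma(L)-o(1)}$. Finally, a unique representation basis is an $L$-Sidon set, so it satisfies $\A(x)\le F_L(2x+1)$ for every positive integer $x$.
\end{proof}

\section{Proof of Theorem \ref{binary}}

By Proposition~\ref{complete}, it suffices to find an extendable set with $\B(x)\gg\sqrt x$. We can no longer afford to enlarge infinitely many radices. Instead we make room by a dilation, as in \cite{CNdiff}, and by leaving long gaps.

\subsection{The set $\B$}

We may assume that $|a_2|>|a_1|$. Let $p$ be a prime divisor of $a_2$, and put $e=v_p(a_2)$ and $q=p^e$. Then $p\nmid a_1$. Let $\D$ be the set of nonnegative integers all of whose digits in base $q^2$ lie in $[0,q)$.

If $\delta\in\D-\D$ is nonzero, then $v_p(a_1\delta)$ is congruent modulo $2e$ to one of $0,\dots,e-1$, while $v_p(a_2\delta)$ is congruent to one of $e,\dots,2e-1$. Hence $\D$ is an $L$-Sidon set. Moreover, $\D-\D$ meets at most $(2q-1)^k$ classes modulo $q^{2k}$, so it has density zero.

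Fix a prime $P>C$, and note that $P\ge5$. Fix a power $Q$ of $q^2$ with $\sqrt Q>5C^2P$, and an integer $k_0\ge1$ with $Q^{k_0}>|z|$ for all $z\in Z$. We define
\[
\D_k=Q^k+\bigl(\D\cap[0,Q^{k-1})\bigr),\qquad
\B=\bigcup_{k\ge k_0}\{Pd:d\in\D_k\}.
\]
Since $\D_k\subset\D$, the set $\B$ is $L$-Sidon. Since $|\D_k|=Q^{(k-1)/2}$ and $\D_k\subset[Q^k,2Q^k)$, we have $\B(x)\gg\sqrt x$.

\begin{lemma}\label{gaps}
For all $b,b'\in\B$ there is $k\ge k_0$ such that, for both signs,
\[
Q^k\le|a_1b\pm a_2b'|\le2CPQ^k .
\]
\end{lemma}

\begin{proof}
Write $b=Pd$ and $b'=Pd'$ with $d\in\D_i$ and $d'\in\D_j$, and let $k=\max(i,j)$. The upper bound is clear. If $i=j$, then $|a_1\pm a_2|\ge1$ gives $|a_1d\pm a_2d'|\ge Q^k-CQ^{k-1}$. If $i\ne j$, then $|a_1d\pm a_2d'|\ge Q^k-2CQ^{k-1}$. Both bounds exceed $Q^k/2$, and multiplying by $P$ gives the result.
\end{proof}

In particular, $r_{\B,L}$ vanishes on $Z$.

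\subsection{The existence of free pairs}

Let a finite set $\U$ and an integer $n$ be given. Fix $u^*$ with $L(u^*)=n$ and put
\[
u=u^*+t(a_2,-a_1),\qquad H\le t\le2H,\qquad H=Q^k\sqrt Q,
\]
where $k$ is large. We discard the two classes of $t$ modulo $P$, which may coincide, for which $P\mid u_1u_2$.

Let $X,Y$ be patterns over $\B\cup\U$ with $c(X)-c(Y)\notin\Z\ba$. At least one of their four entries is an indeterminate, and
\begin{equation}\label{diff}
L(X(u))-L(Y(u))=\gamma t+\kappa+\beta .
\end{equation}
Here $1\le|\gamma|\le2C^2$, the integer $\kappa$ lies in a finite set independent of $k$, and $\beta$ is the contribution of the entries that belong to $\B$. There are three cases.
\begin{itemize}
\item Three entries belong to $\B$. Then \eqref{diff} is congruent modulo $P$ to some $\pm a_iu_l$, so it is nonzero.
\item Exactly two entries belong to $\B$, one in the first position of a pattern and one in the second. Then $\beta=\pm a_1b\pm a_2b'$ with $b,b'\in\B$. For large $k$,
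\[
2CPQ^k<H/2\le|\gamma t+\kappa|\le5C^2H<Q^{k+1},
\]
so \eqref{diff} is nonzero by Lemma~\ref{gaps}.
\item In all remaining cases $\beta=a_iP\delta$ for some $i$ and some $\delta\in\D-\D$, because $0\in\D$. Since $\D-\D$ has density zero and there are finitely many pairs $(\gamma,\kappa)$, these cases exclude only $o(H)$ values of $t$ in total.
\end{itemize}
A pattern to which (F2) applies has at most one entry in $\B$. As in the last case, (F2) excludes only $o(H)$ values of $t$.

So $u$ is free over $\B\cup\U$ for at least $(1-2/P-o(1))H$ values of $t$. Thus $\B$ is extendable, and Theorem~\ref{binary} follows. \qed

\end{document}
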